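\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Meff}{M_{\mathrm{eff}}}
\newcommand{\Gu}{\Gamma_{\uparrow}}
\newcommand{\Gd}{\Gamma_{\downarrow}}

\begin{document}
\title{Grand-Canonical Number Statistics and Intensity Correlations of a Photon Condensate at Arbitrary Cavity Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photon number of a Bose-Einstein condensate in a dye microcavity fluctuates by about its mean value $\bar n$ as long as $\bar n^2$ is below the effective size $\Meff$ of the dye reservoir. This criterion was derived for a lossless cavity. We extend it to the full single-mode master equation with pump, cavity loss and dye decay, without linearization or moment closure. An entropy balance gives explicit bounds on the distance from the Bose-Einstein distribution and two-sided bounds on the fluctuations, valid for all system sizes and rates, from condensation to lasing. We further determine the photon number distribution in the thermodynamic limit at a fixed ratio of loss to reabsorption. However small this ratio is, the limit differs from the equilibrium distribution. It retains an exponential tail, and at the crossover point, where the equilibrium theory gives $g^{(2)}(0)=\pi/2$, one has $g^{(2)}(0)>1.67$.
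\end{abstract}

\maketitle

\section{Introduction}

When an ideal Bose gas can exchange particles with a large reservoir, its condensate number fluctuates by as much as its mean~\cite{Ziff}. Photons in a dye-filled microcavity~\cite{Klaers2010} realize this situation, because they are continually converted into molecular excitations and back. The resulting bunching was predicted in Refs.~\cite{Klaers2012,Sobyanin} and observed by Schmitt \emph{et al.}~\cite{Schmitt2014,Schmitt2016}. For $M$ molecules and a dye-cavity detuning $\Delta$, it gives way to second-order coherence around
\begin{equation}
\bar n^2\simeq\Meff=\frac{M}{(1+e^{\hbar\Delta/k_BT})(1+e^{-\hbar\Delta/k_BT})}.
\label{old}
\end{equation}
The theory behind Eq.~(\ref{old}) conserves the total number of excitations, as does the recent free-energy description of Weitz \emph{et al.}~\cite{Weitz2026}. A real cavity is pumped and leaks. Ref.~\cite{Schmitt2016} distinguishes condensation from lasing by the ratio of the thermalization time $\tau_{\rm th}$ to the cavity lifetime $\tau_{\rm cav}$, and applies the lossless statistics when this ratio is small.

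Fluctuations of the open condensate have since been studied numerically~\cite{Kirton,Verstraelen,Weitz2026}, by truncating the moment hierarchy~\cite{Kirton,Ozturk2019}, and by linearization~\cite{Ozturk2021,Schofield}. Truncation and linearization have no small parameter when the fluctuations are as large as the mean. Closely related work exists for lasers with slow inversion, where large fluctuations persist above threshold~\cite{Hofmann,vanDruten}. The relaxation oscillations of such lasers are those of a Toda oscillator~\cite{Oppo}. Formal averaging of Langevin equations over these oscillations leads to non-Gaussian intensity distributions~\cite{Paoli,Ogawa}, and such distributions have been measured~\cite{Lien}. We are not aware of a result, for either system, that controls the stationary photon distribution of the coupled photon-reservoir master equation with an explicit error.

This article proves two results. The first is a set of inequalities that hold for all parameters. For negligible dye decay they establish the criterion~(\ref{old}) from condensation to lasing, with $\Meff$ replaced by $\Meff(1+\tau_{\rm th}/\tau_{\rm cav})$. The second is the complete crossover law of a large open condensate, including the limit of $g^{(2)}(0)$. It shows that $\tau_{\rm th}\ll\tau_{\rm cav}$ does not ensure equilibrium number statistics.

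Section II introduces the model and its exact balance relations. Section III derives the bounds, Section IV treats the thermodynamic limit, and Section V gives conclusions.

\section{Condensate Mode in a Pumped and Lossy Microcavity}

We use the standard single-mode model~\cite{Kirton,Ozturk2019}, a birth-death model of the type introduced for lasers in Ref.~\cite{Rice}. A state consists of $n\ge0$ photons and $m\in\{0,\dots,M\}$ excited molecules. It changes through five processes:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
process & $(n,m)\to$ & rate\\
\hline
emission & $(n+1,m-1)$ & $Em(n+1)$\\
absorption & $(n-1,m+1)$ & $A(M-m)n$\\
cavity loss & $(n-1,m)$ & $\kappa n$\\
pump & $(n,m+1)$ & $\Gu(M-m)$\\
dye decay & $(n,m-1)$ & $\Gd m$\\
\hline
\end{tabular}
\end{center}
Here $E,\kappa,\Gu>0$ and $A,\Gd\ge0$. We write
\begin{equation}
B=A+E,\qquad \Gamma=\Gu+\Gd,\qquad m_0=\frac{AM+\kappa}{B},\qquad D=Em_0,\qquad M_\kappa=\frac DB .
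\end{equation}
At $m=m_0$ the gain equals the total loss, and both equal $D$. With the Kennard-Stepanov relation $E/A=e^{-\hbar\Delta/k_BT}$, and with $\tau_{\rm th}=1/(AM)$ and $\tau_{\rm cav}=1/\kappa$, one has
\begin{equation}
M_\kappa=\Meff\,(1+\tau_{\rm th}/\tau_{\rm cav}).
\end{equation}
The proofs use no relation between $A$ and $E$.

The excitation number $X=n+m$ increases at a rate of at most $\Gu M$ and decreases at a rate of at least $\kappa(X-M)$. The chain is irreducible, so it has a unique stationary distribution $\rho(n,m)>0$, and all exponential moments of $\rho$ are finite. This justifies the rearrangements of sums below. Stationary averages are denoted by $\av{\cdot}$ or a bar, deviations from them by $\delta n$ and $\delta m$, and rms fluctuations by $\Delta n$ and $\Delta m$. We also set
\[
p_n=\sum_m\rho(n,m),\qquad \av{O;n}=\sum_mO\,\rho(n,m),\qquad K=-\av{\delta n\,\delta m},\qquad \lambda=\frac{\bar n}{\bar n+1}.
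\]
The zero-delay correlation is $g^{(2)}(0)=1+(\Delta n^2-\bar n)/\bar n^2$.

Let $e=Em$ be the gain and $a=A(M-m)+\kappa$ the total loss per photon. In every state,
\begin{equation}
e-a=B(m-m_0),\qquad Ae+Ea=BD.
\label{lin}
\end{equation}
The probability currents between $n$ and $n+1$ photons cancel, which gives
\begin{equation}
f_n:=\av{e;n}=\av{a;n+1}.
\label{cut}
\end{equation}
Summing over $n$ shows that $\bar e\le\bar a$. By Eq.~(\ref{lin}), then, $\bar e\le D\le\bar a$ and $\bar m\le m_0$. Summing with the weight $n+1$ gives two expressions for the total emission rate,
\begin{equation}
W=\bar e(\bar n+1)-EK=\bar a\bar n+AK,\qquad\text{so that}\qquad BK=\bar e-\bar n(\bar a-\bar e).
\label{flux}
\end{equation}

Stationarity of $\av X$ requires $\Gu(M-\bar m)-\Gd\bar m=\kappa\bar n$. The drift of $X$ is therefore $-\kappa\,\delta n-\Gamma\,\delta m$, and its mean jump rate is $2(\kappa\bar n+\Gd\bar m)$. Stationarity of $\av{(X-\bar X)^2}$ now yields the sum rule
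\begin{equation}
\kappa\,\bar n^2\,[g^{(2)}(0)-1]+\Gamma\,\Delta m^2=(\kappa+\Gamma)K+\Gd\bar m.
\label{sum}
\end{equation}

\section{Number Statistics from Condensation to Lasing}

In this section we compare the photon distribution with the Bose-Einstein distribution $G_n=(1-\lambda)\lambda^n$ of the same mean. We use the fidelity $\mathcal F=(\sum_n\sqrt{p_nG_n})^2$; the probabilities that the two distributions assign to any event differ by at most $\sqrt{1-\mathcal F}$. The main result is that the deviation is controlled by the single number
\begin{equation}
\Lambda=\frac{(\bar n+1)(\bar n+1+\Gamma/B)}{M_\kappa}.
\end{equation}

\begin{theorem}
For all values of the parameters, $0\le K\le M_\kappa\min(1,\Lambda)$, and
\begin{align}
1-\mathcal F&\le\Lambda-K/M_\kappa\le\Lambda,\label{T1}\\
\bar n^2[g^{(2)}(0)-1]&\le(1+\Gamma/\kappa)\,M_\kappa\min(1,\Lambda)+\Gd m_0/\kappa,\label{T2}\\
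\Delta n+\tfrac12&\ge\frac{\bar n}{\frac32+2\sqrt{\Lambda/\lambda}}.\label{T3}
\end{align}
\end{theorem}

To see what this implies, take $\Gd=0$, as in the model fitted to experiment in Ref.~\cite{Ozturk2021}. Suppose that $1\ll\bar n\ll M_\kappa$ and that the loss is small compared with the maximal gain, $\kappa\ll EM$. For a red-detuned cavity, where $A\ll E$, this allows both small and large $\tau_{\rm th}/\tau_{\rm cav}$. Since $\Gamma=\kappa\bar n/(M-\bar m)\le\kappa B\bar n/(EM-\kappa)$, both $\Gamma/\kappa$ and $\Gamma/(B\bar n)$ are small. Up to small relative corrections, the theorem then reads
\begin{equation}
1-\mathcal F\le\frac{\bar n^2}{M_\kappa},\qquad
\tfrac27\min\big(\bar n,\sqrt{M_\kappa}\big)\le\Delta n\le\min\big(\bar n,\sqrt{M_\kappa}\big).
\label{simple}
\end{equation}
The entire distribution is thus grand-canonical for $\bar n^2\ll M_\kappa$, and the light is second-order coherent for $\bar n^2\gg M_\kappa$. To the same accuracy, relaxation oscillations cannot raise $g^{(2)}(0)$ above 2, however weakly they are damped.

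The proof has three steps. We label states by $i,j$ and transition rates by $r_{ij}$. The starting point is the stationarity of the Shannon entropy,
\begin{equation}
\sum_{ij}r_{ij}\,\rho_i\ln(\rho_i/\rho_j)=0,
\label{ent}
\end{equation}
which we use in the manner familiar from entropy production~\cite{Schnakenberg} and from the Donsker-Varadhan variational principle~\cite{DV}.

\medskip\noindent\emph{Step 1: photons and dye excitations are anticorrelated.}
Let $\pi_i=\binom Mm$. Since $\av{\ln\pi}$ is stationary, Eq.~(\ref{ent}) can be written as $\sum x_{ij}\ln(x_{ij}/x'_{ij})=0$, with $x_{ij}=r_{ij}\rho_i$ and $x'_{ij}=r_{ij}\rho_j\pi_i/\pi_j$. By the log-sum inequality, each of the five processes contributes at least $x\ln(x/x')$, where $x$ and $x'$ are its totals. The ratio $x/x'$ is
\[
\frac{\av{m(n+1)}}{\av{(M-m)n}}\ \text{ for emission},\qquad
\frac{M-\bar m}{\bar m}\ \text{ for the pump},\qquad \lambda\ \text{ for cavity loss}.
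\]
For absorption and dye decay it is the inverse of the first and second ratio, respectively. The net rate of emission, the net rate of pumping and the rate of loss all equal $\kappa\bar n$. Hence
\[
\kappa\bar n\,\ln\frac{1-K/[\bar m(\bar n+1)]}{1+K/[(M-\bar m)\bar n]}\le0,
\]
which proves $K\ge0$. Together with Eq.~(\ref{flux}), this gives
\begin{equation}
0\le K\le M_\kappa,\qquad 0\le\bar a-\bar e\le D/\bar n,\qquad \kappa\le\bar a\le D/\lambda,\qquad \Gd\bar m\le\Gamma M_\kappa/\lambda.
\label{apriori}
\end{equation}
For the last inequality, note that $A(M-\bar m)\le\bar a\le E\bar m/\lambda$ implies $B(M-\bar m)\le EM/\lambda$. The pump balance gives $\Gd M\le\Gamma(M-\bar m)$. Therefore $\Gd\bar m\le\Gamma\bar e/(B\lambda)$.

\medskip\noindent\emph{Step 2: an inequality for the photon distribution.}
Let $d(x,y)=x\ln(x/y)-x+y\ge0$. For weights $t_{ij}$ bounded above and away from zero, Eq.~(\ref{ent}) gives
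\begin{equation}
S[t]:=\sum_{ij}r_{ij}\,d(\rho_i,t_{ij}\rho_j)=\sum_{ij}r_{ij}\,(t_{ij}\rho_j-\rho_i-\rho_i\ln t_{ij}).
\label{S}
\end{equation}
To avoid boundary terms, we include transitions into physical states from the fictitious states $m=-1$ and $m=M+1$, with $\rho_i=0$ and the same rate formulas. Since $d(0,y)=y$, Eq.~(\ref{S}) is unaffected. The rates into the state $(n,m)$ are then $(e+E)n$ for emission and $(a+A)(n+1)$ for absorption and loss together. For pump and decay together, the incoming rate exceeds the outgoing rate by $\Gamma$.

Let $\sigma_{ij}\in\{0,\pm1\}$ be the change of $n$ in a transition, and choose $t^0_{ij}=\lambda^{-\sigma_{ij}}$. The last term of Eq.~(\ref{S}) vanishes because $\av n$ is stationary. Using Eq.~(\ref{flux}) and $K\ge0$, we obtain
\begin{align}
S[t^0]&=\Gamma+\lambda^{-1}\av{(e+E)n}+\lambda\av{(a+A)(n+1)}-2W\nonumber\\
&=\Gamma+E(\bar n+1)+A\bar n-\frac{EK}{\bar n}-\frac{AK}{\bar n+1}
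\ \le\ \frac{D}{\bar n+1}\Big(\Lambda-\frac K{M_\kappa}\Big).
\label{Sup}
\end{align}

For a lower bound we use $d(x,y)\ge H(x,y):=(\sqrt x-\sqrt y)^2$. The function $H$ is symmetric, convex and homogeneous of degree one, and hence subadditive. Dropping the pump and decay terms and summing over $m$ gives $S[t^0]\ge\sum_n(n+1)(H_n^++H_n^-)$, where
\[
H_n^+=H\big(\lambda^{-1}\av{e+E;n+1},\,f_n\big),\qquad H_n^-=H\big(f_n,\,\lambda\av{a+A;n}\big).
\]
These terms contain the unknown correlations between photons and dye. They cancel in the following combination:
\begin{align*}
A\lambda H_n^++EH_n^-&\ge H\big(A\av{e+E;n+1}+Ef_n,\ \lambda[Af_n+E\av{a+A;n}]\big)\\
&=(BD+AE)\,H(p_{n+1},\lambda p_n).
\end{align*}
Here we inserted $f_n=\av{a;n+1}$ in the first argument and $f_n=\av{e;n}$ in the second, and used $Ae+Ea=BD$. Since $A\lambda\le B$ and $E\le B$, it follows that $H_n^++H_n^-\ge D\,H(p_{n+1},\lambda p_n)$. Comparison with Eq.~(\ref{Sup}) yields
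\begin{equation}
\mathcal N:=(\bar n+1)\sum_n(n+1)\big(\sqrt{p_{n+1}}-\sqrt{\lambda p_n}\big)^2\le\Lambda-\frac{K}{M_\kappa}.
\label{key}
\end{equation}
In particular $K\le M_\kappa\Lambda$. With $K\le M_\kappa$ and the sum rule~(\ref{sum}), this proves Eq.~(\ref{T2}).

\medskip\noindent\emph{Step 3: fidelity and minimal fluctuations.}
Introduce two auxiliary Bose modes $\hat b_1,\hat b_2$ and the vector $|\Psi\rangle=\sum_n\sqrt{p_n}\,|n,n\rangle$. The operator $\hat c=\sqrt{\bar n+1}\,\hat b_1-\sqrt{\bar n}\,\hat b_2^\dagger$ obeys $[\hat c,\hat c^\dagger]=1$, and $\mathcal N=\langle\Psi|\hat c^\dagger\hat c|\Psi\rangle$. The number operator $\hat c^\dagger\hat c$ has nonnegative integer spectrum and preserves the span of the $|n,n\rangle$. Its only null vector in that span is $\sum_n\sqrt{G_n}\,|n,n\rangle$. Hence $\mathcal N\ge1-\mathcal F$, which proves Eq.~(\ref{T1}).

Next, for a function with $\phi(0)=0$, one has $\av{\lambda\phi(n+1)-\phi(n)}=\sum_n\phi(n+1)(\lambda p_n-p_{n+1})$. We factor the last bracket as a difference of squares and apply the Cauchy-Schwarz inequality with Eq.~(\ref{key}):
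\begin{equation}
\av{\lambda\phi(n+1)-\phi(n)}\le\sqrt{\frac{\Lambda}{\bar n+1}}\left[\Big\langle\frac{\phi(n+1)^2}{n+1}\Big\rangle^{1/2}+\Big\langle\frac{\phi(n)^2}{n}\Big\rangle^{1/2}\right].
\label{test}
\end{equation}
The term $n=0$ in the last average is zero. Take the convex function $\phi(n)=n-\bar n+(\bar n-n)_+^2/\bar n$, where $x_+=\max(x,0)$. It satisfies
\[
\frac{\phi(n)^2}{n}\le\frac{(n-\bar n)^2}{\bar n},\qquad
\phi(n+1)-\phi(n)\ge1-\frac{2(\bar n-n)_+}{\bar n},\qquad
\av\phi\le\av{(\bar n-n)_+}\le\frac{\Delta n}2 .
\]
Since $1-\lambda=\lambda/\bar n$, the left side of Eq.~(\ref{test}) is at least $\lambda[1-3\Delta n/(2\bar n)]$. The right side is at most $\sqrt{\lambda\Lambda}\,(2\Delta n+1)/\bar n$. This gives Eq.~(\ref{T3}) and completes the proof.\hfill$\square$

\medskip
As an example, Ref.~\cite{Ozturk2021} quotes $E=23.9$~kHz, $A=420$~Hz, $\kappa=2.3$~GHz and $M=5\times10^9$, so that $M_\kappa=8.5\times10^7$. Correlations are shown there for $\bar n\simeq2300$ and $\bar n\simeq14\,000$. Within the model, Theorem~1 guarantees $\mathcal F\ge0.93$ in the first case and $g^{(2)}(0)\le1.44$ in the second.

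\section{Intensity Correlations of a Large Open Condensate}

The preceding bounds locate the crossover. We now determine its shape for a large system. In the lossless theory, the scaled photon number $s=n/\bar n$ has a truncated Gaussian distribution, proportional to $\exp(bs-\bar n^2s^2/2\Meff)$ for $s\ge0$, with $b$ fixed by $\av s=1$. Its maximum leaves the origin at $\bar n^2/\Meff=2/\pi$, where $g^{(2)}(0)=\pi/2$~\cite{Klaers2012,Weitz2026}.

For the open system we measure time in units of $\tau=\bar n/D$ and define
\begin{equation}
\alpha=\frac{\bar n^2}{M_\kappa},\qquad \gamma=\Gamma\tau,\qquad Q=\tau\sqrt{\kappa B\bar n},\qquad w=\sqrt{\frac{\kappa\bar n}{B}},\qquad v=\frac{X-\bar X}{w}.
\end{equation}
Thus $Q$ is the frequency of the relaxation oscillations in these units. With the Toda energy $h(s,v)=v^2/2+s-1-\ln s$ of Ref.~\cite{Oppo}, let
\begin{equation}
I(u)=\iint_{h<u}\frac{ds\,dv}{s},\qquad J(u)=\iint_{h<u}\frac{ds\,dv}{s^2},\qquad R=\frac IJ,\qquad \Phi(u)=\int_0^uR(u')\,du'.
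\end{equation}
These functions contain no parameters.

\begin{theorem}
Consider a sequence of systems in which $\alpha$ tends to a positive finite limit, $\gamma$ tends to a finite limit, and $Q\to\infty$. Denote the limits by the same symbols, so that $\Lambda=\alpha+\gamma$. The distribution of $(s,v)$ then converges weakly to the density
\begin{equation}
\varrho(s,v)\propto\exp\big[-s-v^2/2-\Lambda\,\Phi(h(s,v))\big],\qquad s>0,
\label{law}
\end{equation}
and the function $\Phi$ is bounded. Moreover $g^{(2)}(0)\to1+V$, where $V=\iint(s-1)^2\varrho\,ds\,dv$ satisfies
\begin{equation}
\frac{10+5\Lambda}{10+12\Lambda+5\Lambda^2}\le V\le\min(1,1/\Lambda).
\label{Vb}
\end{equation}
\end{theorem}

Averaging over fast Hamiltonian orbits is a standard method~\cite{FW}, and its formal application to lasers with slow inversion is due to Refs.~\cite{Paoli,Ogawa}. We claim neither this idea nor this type of distribution as new for such lasers. The additions here are the proof of convergence from the discrete master equation with reabsorption, the convergence of $g^{(2)}(0)$, the bounds~(\ref{Vb}), and the consequences for condensates. The proof has five steps.

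\medskip\noindent\emph{Step 1: no probability escapes.}
The definitions give $\tau\kappa=Q^2/\alpha$, $w=Q\bar n/\alpha$ and $\Gamma/\kappa=\alpha\gamma/Q^2$. By Eq.~(\ref{apriori}), $Q^2\le\alpha(\bar n+1)$. Hence $\bar n\to\infty$ and $Q/\bar n\to0$. By Eq.~(\ref{lin}), the scaled net gain $y=\tau(e-a)$ obeys
\begin{equation}
y=Qv-\alpha(s-1)-c,\qquad \tau e=\bar n+\frac EB\,y,\qquad \tau a=\bar n-\frac AB\,y,
\label{y}
\end{equation}
where $c=\tau(\bar a-\bar e)$ lies in $[0,1]$.

Large values of $s$ are controlled by $\av s=1$. For small values, Eq.~(\ref{test}) with $\phi(n)=\min(n/l,1)$ and an integer $l\ge1$ gives
\[
\lambda\Pr(n<l)\le\frac l{\bar n+1}+2\sqrt{\frac{l\Lambda}{\bar n+1}} .
\]
To control $v$, put $\mu=m-m_0=wy/Q$. The drift of $m$ is $-B\mu n-e-\kappa\,\delta n-\Gamma\,\delta m$, and its mean jump rate is $2(W+\Gd\bar m)$. Stationarity of $\av{\mu^2}$ gives
\[
B\av{n\mu^2}=\kappa K+W+\Gd\bar m-\bar e\bar\mu-(E+\Gamma)\Delta m^2 .
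\]
We insert Eq.~(\ref{apriori}), $W\le D(\bar n+1)$ and $-\bar\mu\le M_\kappa/\bar n$, and divide by $\kappa\bar n^2$. The result is $\av{s(y/Q)^2}\le1/\alpha+O(Q^{-2})$. With Eq.~(\ref{y}), these estimates show that the distributions of $(s,v)$ are tight in the open half plane $s>0$. It therefore suffices to consider a subsequence along which they converge to a probability measure $\nu$ on that half plane, and along which $c$ converges.

\medskip\noindent\emph{Step 2: expansion of the master equation.}
Let $\varphi(s,v)$ be smooth with compact support in $s>0$. The jumps of $s$ and $v$ have sizes $1/\bar n$ and $1/w$. Near the support, their first and second moments per time $\tau$ are
\[
\begin{array}{ll@{\qquad}ll}
s: & sy+1+O(Q/\bar n), & ss: & 2s+O(Q/\bar n),\\
v: & Q(1-s)-\gamma v+O(1/Q), & vv: & O(1/\bar n+1/Q^2).
\end{array}
\]
The $vv$ entry uses the last inequality of Eq.~(\ref{apriori}). The mixed moment comes from cavity loss alone and is $O(Q/\bar n)$. All third absolute moments tend to zero. By Taylor's theorem, the generator $L$ of the chain satisfies $\tau L\varphi=QL_0\varphi+L_1\varphi+o(1)$ uniformly, with
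\begin{equation}
L_0=sv\,\partial_s+(1-s)\,\partial_v,\qquad
L_1=\partial_s\,s\,\partial_s-s[\alpha(s-1)+c]\,\partial_s-\gamma v\,\partial_v .
\label{gen}
\end{equation}
Since $\av{L\varphi}=0$, division by $Q$ gives $\int L_0\varphi\,d\nu=0$. The flow $\dot s=sv$, $\dot v=1-s$ conserves $h$, whose sublevel sets are compact, and so maps the class of test functions to itself. Hence $\nu$ is invariant under this flow. Each level set $h=u>0$ is a single periodic orbit, so $\nu$ is a mixture of time averages over these orbits and the fixed point $h=0$.

\medskip\noindent\emph{Step 3: the limiting distribution.}
In the variables $q=\ln s$ and $v$, the flow is Hamiltonian with energy $h$, and $dq\,dv=du\,dt$. Let $P(u)$ be its period. Integrating the time derivatives of $v$, $v^3$ and $sv$ over one period gives
\[
\oint(s-1)\,dt=0,\qquad \oint(s-1)^2dt=\oint v^2dt=\oint v\,dq=I.
\]
Green's theorem gives $\oint(s-1)^2s^{-1}dt=\oint(e^{-q}-1)\,dv=J$. It follows that
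\begin{equation}
I'=P,\qquad J'=\oint\frac{dt}s=J+P .
\label{IJ}
\end{equation}

Now take $\varphi=\psi(h)$, with $\psi$ smooth and zero for large arguments. Then $L_0\varphi=0$, so that $\int L_1\varphi\,d\nu=0$, where
\[
L_1\psi(h)=\frac{(s-1)^2}{s}\,\psi''+\big[1-\alpha(s-1)^2-c(s-1)-\gamma v^2\big]\psi' .
\]
Write the distribution of $h$ under $\nu$ as $P(u)\,\zeta(du)$ on $u>0$, plus a possible atom $\nu_0$ at $u=0$. Averaging over the orbits gives
\begin{equation}
\int\big[J\psi''+(P-\Lambda I)\psi'\big]\,\zeta(du)+\nu_0\,\psi'(0)=0 .
\label{weak}
\end{equation}
Here $\psi'$ is an arbitrary smooth function of bounded support. Thus $(J\zeta)'=(P-\Lambda I)\zeta$ on $u>0$ in the sense of distributions. This is a regular first-order linear equation, so $\zeta$ has a smooth density. By Eq.~(\ref{IJ}),
\begin{equation}
\zeta'=-(1+\Lambda R)\,\zeta,\qquad \zeta\propto e^{-u-\Lambda\Phi(u)}.
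\label{zeta}
\end{equation}
As $J(0)=0$, the integral in Eq.~(\ref{weak}) now vanishes for every $\psi$, and hence $\nu_0=0$. The density of $\nu$ is $\zeta(h)/s$, which is Eq.~(\ref{law}). It does not depend on the subsequence.

Under $\nu$, both $(s-1)^2$ and $v^2$ have the mean $V=\int I\zeta\,du$. Integration by parts in $1=\int I'\zeta\,du$ gives
\begin{equation}
1-V=\Lambda\int RI\zeta\,du .
\label{V}
\end{equation}

\medskip\noindent\emph{Step 4: convergence of $g^{(2)}(0)$.}
Weak convergence alone would allow rare intense pulses to contribute to $g^{(2)}(0)$. To exclude them we return to Eq.~(\ref{S}), with $t_{ij}=t^0_{ij}\exp(\sigma_{ij}\chi_i/\bar n)$. Here $\chi(s,v)$ is smooth with compact support in $s>0$ and is evaluated at the initial state. By Eq.~(\ref{y}), the contributions to $\tau(S[t]-S[t^0])$ are, up to $o(1)$, the averages of
\[
\begin{array}{l@{\qquad}l}
s\big[(\bar n+1+Ey/B)\chi-\partial_s\chi+\chi^2/2\big] & \text{(incoming emission)},\\[2pt]
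s\big[-(\bar n-1-Ay/B)\chi-\partial_s\chi+\chi^2/2\big]-\chi & \text{(incoming absorption and loss)},\\[2pt]
-(sy+1)\chi & \text{(logarithmic term)}.
\end{array}
\]
The shift of $v$ in a loss event contributes only $O(\tau\kappa/w)=O(Q/\bar n)$. The large terms containing $\bar n$ and $y$ cancel in the sum. From $S[t]\ge0$ and Eq.~(\ref{Sup}) we obtain
\[
K/M_\kappa\le\Lambda+\av{2s\chi-2\partial_s(s\chi)+s\chi^2}+o(1).
\]
The averaged function is bounded and continuous, so we may pass to the limit. The limiting density obeys $\partial_s\varrho=-(1+\chi_*)\varrho$ with $\chi_*=\Lambda R(h)(s-1)/s$. After an integration by parts, the average therefore tends to $\int s(\chi^2-2\chi\chi_*)\,d\nu$. By Eq.~(\ref{V}),
\[
\int s\chi_*^2\,d\nu=\Lambda^2\int R^2J\zeta\,du=\Lambda(1-V).
\]
Letting $\chi$ approach $\chi_*$ in $L^2(s\,d\nu)$ gives $\limsup K/M_\kappa\le\Lambda V$.

On the other hand, the sum rule~(\ref{sum}), divided by $\kappa M_\kappa$, reads
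\begin{equation}
\alpha\av{(s-1)^2}+\gamma\av{(\delta m/w)^2}=K/M_\kappa+o(1).
\label{limsum}
\end{equation}
Since $\delta m/w=v-\alpha(s-1)/Q$, Fatou's lemma shows that each average on the left has a lower limit of at least $V$. The right side has an upper limit of at most $(\alpha+\gamma)V$. As $\alpha>0$, this forces $\av{(s-1)^2}\to V$, that is, $g^{(2)}(0)\to1+V$.

\medskip\noindent\emph{Step 5: explicit bounds.}
Equation~(\ref{V}) gives $V\le1$, and Eq.~(\ref{limsum}) with $K\le M_\kappa$ gives $V\le1/\Lambda$. For the lower bound, let $0<\theta\le1$. The potential $e^q-1-q$ is convex and vanishes at $q=0$, so the map $(q,v)\mapsto(\theta q,\sqrt\theta\,v)$ sends $\{h<u\}$ into $\{h<\theta u\}$. The map $(q,v)\mapsto(q,v/\sqrt\theta)$ sends $\{h<\theta u\}$ into $\{h<u\}$. Therefore
\begin{equation}
\theta^{3/2}I(u)\le I(\theta u)\le\theta^{1/2}I(u).
\label{scal}
\end{equation}
In particular $I$ grows at most as $u^{3/2}$, while $J'\ge J$. Thus $R$ decays exponentially and $\Phi$ is bounded. Equation~(\ref{IJ}) also gives $J=I+\int_0^uJ\ge I+\int_0^uI$, so that $R\le(1+2u/5)^{-1}$ by Eq.~(\ref{scal}).

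Equation~(\ref{V}) says that $V=1/(1+\Lambda\bar R)$, where $\bar R$ is the mean of $R$ with the weight $I\zeta$. By Eqs.~(\ref{zeta}) and~(\ref{scal}) and $R\le1$, this weight is $u^{1/2}e^{-(1+\Lambda)u}$ times a nondecreasing function. Removing that factor can only raise the mean of a decreasing function. Let $z=(1+\Lambda)u$ have the density proportional to $z^{1/2}e^{-z}$, for which $\av z=3/2$ and $\av{z^2}=15/4$, and put $\beta=2/[5(1+\Lambda)]$. The Cauchy-Schwarz inequality then gives
\[
\bar R\le1-\beta\Big\langle\frac z{1+\beta z}\Big\rangle\le1-\frac{\beta\av z^2}{\av{z(1+\beta z)}}=\frac{7+5\Lambda}{10+5\Lambda}.
\]
This is the lower bound in Eq.~(\ref{Vb}), and the proof is complete.\hfill$\square$

\medskip
We now apply the theorem to the thermodynamic limit of Refs.~\cite{Klaers2012,Weitz2026}, in which $M\to\infty$ at fixed detuning and fixed $\bar n^2/\Meff$. Take $\Gd=0$, and keep $\tau_{\rm th}/\tau_{\rm cav}=\kappa/(AM)>0$ fixed, with $\kappa<EM$. Then $\kappa/D$ is constant, and $Q^2=\alpha\bar n\kappa/D$ diverges. Equation~(\ref{apriori}) gives $m_0-\bar m=O(\sqrt M)$, so the pump balance yields $\gamma/\alpha\to\kappa/(EM-\kappa)$. Theorem~2 therefore applies with
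\begin{equation}
\Lambda=\frac{\bar n^2}{\Meff\,[1+\kappa/(AM)]\,[1-\kappa/(EM)]}.
\label{new}
\end{equation}
Condensate and laser follow the same crossover law as a function of this variable.

For weak loss, Eq.~(\ref{new}) reduces to $\bar n^2/\Meff$, but the distribution does not reduce to the equilibrium one. Because $\Phi$ is bounded, the density of $s$ lies between two constant multiples of $e^{-s}$ for every $\Lambda$, whereas the equilibrium tail is Gaussian. The difference also appears in the intensity correlations. At $\Lambda=2/\pi$, Eq.~(\ref{Vb}) gives
\begin{equation}
g^{(2)}(0)>1.67,\qquad\text{compared with }\pi/2\simeq1.57\text{ without loss}.
\end{equation}
Sending the loss to zero after the thermodynamic limit thus does not recover the lossless theory. The linearized variance $1/(1+\Lambda)$, obtained by replacing $R$ with its small-amplitude value 1, is also too low for every $\Lambda>0$.

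Ref.~\cite{Weitz2026} mentions simulations at small loss that agree with the equilibrium model. Theorem~2 does not contradict this for a given finite system, but shows that the agreement cannot be uniform in the system size. For a red-detuned cavity with weak loss, $Q^2\simeq\bar n\,\tau_{\rm th}/\tau_{\rm cav}$ at $\alpha=1$, so the small loss ratio is multiplied by the condensate number. The parameters quoted in Section III give $Q^2\simeq10$ there, although $\tau_{\rm th}/\tau_{\rm cav}\simeq10^{-3}$.

Equation~(\ref{gen}) also gives a picture of why the grand-canonical regime itself survives loss. For $\alpha=\gamma=0$ and $c=1$, the density $e^{-s-v^2/2}$ is stationary under $L_0$ and $L_1$ separately, and hence for every $Q$. The gain acts on the photon number in the manner of a Nos\'e-Hoover thermostat~\cite{Hoover}: it makes the intensity oscillate without changing its distribution.

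\section{Conclusions}

We have derived the number statistics of a photon condensate directly from the master equation with pump and loss. For all parameters, the infidelity with respect to the Bose-Einstein distribution is at most $\Lambda$. For negligible dye decay and a loss well below the maximal gain, upper and lower bounds on the fluctuations place the crossover at $\bar n^2\sim\Meff(1+\tau_{\rm th}/\tau_{\rm cav})$. These statements include the case without reabsorption, so Bose-Einstein number statistics alone do not imply thermal equilibrium.

The shape of the crossover is sensitive to loss. In the thermodynamic limit, an arbitrarily small fixed ratio of loss to reabsorption replaces the truncated Gaussian by the distribution~(\ref{law}). Intensity histograms recorded at a fixed $\bar n^2/\Meff$ and increasing $Q$ could test this prediction.

At finite $Q$, which includes the experiments quoted above, we have obtained only the bounds of Theorem~1. These remain valid for fast dye decay, but need not be close to each other there. It will be of interest to determine the crossover curve at intermediate $Q$, and to include higher cavity modes, spatial variations of the dye excitation and photon interactions.

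\end{document}
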